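\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\bifree}{\mathbin{{\boxplus}{\boxplus}}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\step}[1]{\par\vspace{2mm}\noindent\textbf{[#1]}}

\title[A classification of multi-faced convolutions]{A classification of multi-faced convolutions:\\ Rigidity in two and more dimensions}
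\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Non-commutative probability provides many convolutions of probability measures on the line, but very few in higher dimension. We explain this by two rigidity theorems whose hypotheses mention neither algebras nor a notion of independence. Consider a positivity preserving operation on distributions on $\R^d$ which has $\delta_0$ as its unit, and for which each moment of order $N$ of the result is a polynomial of weight at most $N$ in the moments of the two factors. For $d\ge3$ we prove that it is the classical convolution; not even associativity is needed. For $d=2$ we prove that, if it is associative and acts on the two marginals separately, then it is the classical or Voiculescu's bi-free convolution. In particular, free convolution is the only non-classical convolution on the line which extends to the plane in this sense.
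\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A notion of independence for non-commutative random variables comes with a convolution, namely the law of a sum of two independent self-adjoint elements. By the work of Speicher \cite{Spe97}, Ben Ghorbal and Sch\"urmann \cite{BGS02} and Muraki \cite{Mur03,Mur13}, exactly five independences are given by an associative and positive universal product. They yield the classical, free, boolean, monotone and antimonotone convolutions on the line. Voiculescu's bi-freeness \cite{Voi14} opened the subject of multi-faced independence, i.e.\ independence for random vectors, and produced a new convolution of probability measures on the plane, the bi-free convolution $\bifree$; see \cite{Voi16,GHM16,HW16}.

The multi-faced theory has turned out to be rich in independences and poor in convolutions. Gerhold, Hasebe and Ulrich \cite{GHU23} constructed continuous families of two-faced independences by lifting operators to tensor products and free products of pre-Hilbert spaces. At the end of their Section~6 they observed that just two members of these families define a convolution on $\R^2$, the tensor and the bi-free one. Gerhold and Var\v so \cite{GV24} reached the same conclusion for all positive symmetric two-faced universal products. The bi-boolean and bi-monotone products of \cite{GS19,GHS20} do not preserve positivity. To our knowledge, no counterpart of free convolution has been found on $\R^3$.

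These negative results concern universal products, which must be defined on all algebras and be compatible with all homomorphisms. That is much more than one asks of a convolution, and on the line the difference is large. Besides the five convolutions above there are the $t$-deformations of Bo\.zejko and Wysocza\'nski \cite{BW01}. There are also the high temperature convolutions of Mergny and Potters \cite{MP22} and Benaych-Georges, Cuenca and Gorin \cite{BCG22}, which join classical and free convolution and whose positivity was recently proved by Mergny \cite{Mer26}. One might thus expect many convolutions on $\R^d$ once universality is given up. We show that the opposite is true.

\subsection{Convolution rules}
A \emph{distribution} on $\R^d$ is a linear functional $\mu$ on $\R[x_1,\dots,x_d]$ with $\mu(1)=1$. Its \emph{moments} are $m_n(\mu)=\mu(x^n)$, $n\in\N_0^d$, and the \emph{order} of $m_n$ is $|n|=n_1+\dots+n_d$. We call $\mu$ \emph{positive} if $\mu(f^2)\ge0$ for all $f$. Compactly supported probability measures are identified with their distributions, and an \emph{atomic measure} means a probability measure with finite support. A \emph{moment polynomial} is a real polynomial in the moments $m_n$, $n\neq0$, of one or several distributions. The \emph{weight} of a monomial is the sum of the orders of its factors, and the weight of a moment polynomial is the largest weight of its monomials.

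\begin{defi}\label{defi:rule}
A \emph{convolution rule} on $\R^d$ is a binary operation $\star$ on distributions with the following properties.
\begin{itemize}
\item (Unit) $\mu\star\delta_0=\delta_0\star\mu=\mu$ for all $\mu$.
\item (Moment formula) $m_n(\mu\star\nu)$ is a moment polynomial of weight at most $|n|$ in $\mu$ and $\nu$.
\item (Positivity) $\mu\star\nu$ is positive whenever $\mu$ and $\nu$ are atomic measures.
\end{itemize}
A convolution rule on $\R^2$ is \emph{two-faced} if each of the two coordinate marginals of $\mu\star\nu$ depends only on the corresponding marginals of $\mu$ and $\nu$.
\end{defi}

The bound on the weight is automatic when polynomial moment formulas commute with dilations. An operation on compactly supported probability measures which satisfies the first two axioms extends uniquely to a convolution rule, and identities such as associativity carry over to the extension; see (F2) in Section~\ref{sec:setup}. All the convolutions mentioned above are convolution rules. So is every convolution on $\R^d$ that comes from a multi-faced universal product, by the structure theorem of Manzel and Sch\"urmann \cite[Theorem 4.2]{MS17}.

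\subsection{Main results}
The first result needs no associativity, no commutativity and no distinguished coordinates.

\begin{thm}\label{thm:A}
For $d\ge3$, the classical convolution $*$ is the only convolution rule on $\R^d$.
\end{thm}

Thus the pair of commuting left and right actions which underlies bi-freeness has no three-sided analogue, however the mixed moments are prescribed, as long as they are given by formulas of the above kind. In the plane there is exactly one further possibility.

\begin{thm}\label{thm:B}
The associative two-faced convolution rules on $\R^2$ are exactly the classical convolution $*$ and the bi-free convolution $\bifree$.
\end{thm}

This extends the observations of \cite{GHU23,GV24} from universal products to arbitrary rules. In particular, commutativity of the operation is a conclusion and not a hypothesis. Taking marginals, we obtain a characterization of free convolution in which no non-commuting variables appear.

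\begin{cor}\label{cor:line}
A convolution rule on $\R$ is a marginal of an associative two-faced convolution rule on $\R^2$ if and only if it is the classical or the free convolution.
\end{cor}

For instance, the high temperature convolutions with parameter in $(0,\infty)$ have no such extension. The boolean and monotone convolutions do not even have a non-associative one (Remark~\ref{rmq:boolean}).

\begin{rmq}
The hypotheses cannot simply be omitted. Convolution on the Heisenberg group $\R^3$ satisfies everything in Theorem~\ref{thm:A} except the bound on the weight. Without positivity, one may transport $*$ by any weight preserving polynomial change of the moments. Convex combinations of $*$ and $\bifree$ are two-faced rules, so associativity is needed in Theorem~\ref{thm:B}. Finally, one can conjugate $\bifree$ by a linear automorphism of $\R^2$, which in general destroys the two-faced property.
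\end{rmq}

Both proofs exploit the fact that positivity is a very strong constraint at atomic measures. For Theorem~\ref{thm:A} we play two counts against each other: a moment polynomial of small weight is determined by measures with few atoms, while in $\R^3$ the convolution of two measures with few atoms is determined by its moments of small order. For Theorem~\ref{thm:B} we show that the infinitesimal generators of a two-faced rule can move mass only within the grid spanned by the atoms. This fixes the generators of order two up to one parameter $c\in[0,1]$. Associativity forces $c\in\{0,1\}$ and then determines all other generators.

Some of the tools are borrowed. Viewing a convolution as a polynomial group law on moment sequences is the approach of \cite{FM15,MS17}. Lemma~\ref{lm:interpolation} combines an easy part of the flat extension theory of Curto and Fialkow \cite{CF96} with the basic step of the Horace method \cite{Hir85}. Section~\ref{sec:classification} uses the symbolic calculus for symmetries of evolution equations, as in \cite{SW98}. The proofs are self-contained, apart from Voiculescu's description of $\bifree$ recalled in Section~\ref{sec:setup}.

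\subsection{General structure of the article}
Section~\ref{sec:setup} contains notation and two lemmas valid in every dimension. Theorem~\ref{thm:A} is proved in Section~\ref{sec:high}. Section~\ref{sec:generators} studies the generators of two-faced rules without using associativity, and Section~\ref{sec:classification} completes the proof of Theorem~\ref{thm:B}.

\section{Setup, notation and remarks}\label{sec:setup}

We write $(f)$ for the ideal generated by a polynomial $f$, and we say that a functional \emph{annihilates} an ideal if it vanishes on it. Two standard facts will be used repeatedly.
\begin{enumerate}[label=\rm(F\arabic*)]
\item If a linear functional $\Lambda$ is non-negative on squares and $\Lambda(f^2)=0$, then $\Lambda$ annihilates $(f)$. This is the Cauchy--Schwarz inequality.
\item If $1,f_1,\dots,f_N$ are linearly independent real functions on a set, then the vectors $(\int f_i\,d\mu)_{i\le N}$, for $\mu$ atomic, form a convex set which lies in no hyperplane, and hence has non-empty interior. In particular, identities between moment polynomials can be checked on atomic measures.
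\end{enumerate}

\begin{lm}\label{lm:covariance}
Means and covariance matrices are additive under every convolution rule. Consequently, if $\mu,\nu$ are atomic and a linear form $\ell$ is equal to $a$ on the support of $\mu$ and to $b$ on the support of $\nu$, then $\mu\star\nu$ annihilates $(\ell-a-b)$.
\end{lm}

\begin{proof}
By the unit axiom, every monomial of $m_n(\mu\star\nu)-m_n(\mu)-m_n(\nu)$ contains a moment of $\mu$ and a moment of $\nu$. So means are additive, and the covariance matrix of $\mu\star\nu$ differs from the sum of the two covariance matrices by a bilinear function $B$ of the two means. Positivity of $\delta_p\star\delta_q$ shows that $B(p,q)$ is positive semidefinite for all $p,q$. Replacing $q$ by $-q$ gives $B=0$. The last claim follows from (F1).
\end{proof}

\begin{lm}\label{lm:few}
A moment polynomial of weight at most $a$ which vanishes on all measures with at most $\lfloor a/2\rfloor+1$ atoms is zero.
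\end{lm}

\begin{proof}
Rewrite the polynomial in terms of the mean and the central moments $c_n$, $2\le|n|\le a$. If it is not zero, we can fix the mean so that it is a non-zero polynomial $F$ in the $c_n$. The ordinary degree of $F$ is at most $\lfloor a/2\rfloor$. Let $F_j$ be its non-zero homogeneous part of lowest ordinary degree $j$. For $t_i>0$ and $p_i\in\R^d$, translate the measure
\[
\delta_0+\varepsilon\sum_{i=1}^jt_i(\delta_{p_i}-\delta_0)
\]
so that it has the fixed mean. Its central moments are $c_n=\varepsilon\sum_it_ip_i^n+O(\varepsilon^2)$. Letting $\varepsilon\to0$, we find that $F_j$ vanishes at $(\sum_it_ip_i^n)_n$. The coefficient of $t_1\cdots t_j$ shows that the polarization of $F_j$ vanishes on all $j$-tuples of vectors of the form $(p^n)_n$. Such vectors span the whole space, so $F_j=0$, a contradiction.
\end{proof}

In the plane we denote the coordinates by $x,y$. A distribution $\mu$ has the formal Cauchy transforms
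\[
G=\mu\Big(\frac1{(z-x)(w-y)}\Big),\qquad g=\mu\Big(\frac1{z-x}\Big),\qquad h=\mu\Big(\frac1{w-y}\Big),
\]
which are power series in $1/z$ and $1/w$. Define numbers $\kappa_{jk}(\mu)$ by
\begin{equation}\label{eq:bifree}
z=\frac1g+\sum_{j\ge1}\kappa_{j0}g^{j-1},\qquad w=\frac1h+\sum_{k\ge1}\kappa_{0k}h^{k-1},\qquad 1-\frac{gh}{G}=\sum_{j,k\ge1}\kappa_{jk}g^jh^k .
\end{equation}
Each $\kappa_n$ is the sum of $m_n$ and of monomials of weight $|n|$ with at least two factors. By Voiculescu's theorems \cite{Voi14,Voi16}, the bi-free convolution is the operation with $\kappa_n(\mu\bifree\nu)=\kappa_n(\mu)+\kappa_n(\nu)$ for all $n$, and it maps pairs of compactly supported probability measures to probability measures. Its marginals are free convolutions. Hence $\bifree$, like $*$, is an associative two-faced convolution rule.

\section{Convolution rules in dimension at least three}\label{sec:high}

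Throughout this section $d\ge3$ and $\star$ is a convolution rule on $\R^d$. We prove $\mu\star\nu=\mu*\nu$ by induction on the total number of atoms.

\subsection{Measures with few atoms}

\begin{prop}\label{prop:base}
If $\mu$ has $k$ atoms, $\nu$ has $l$ atoms and $k+l\le4$, then $\mu\star\nu=\mu*\nu$.
\end{prop}

\begin{proof}
Fix the masses of the atoms. Denote the atoms of $\mu$ by $p,p+u_1,\dots,p+u_{k-1}$ and those of $\nu$ by $q,q+v_1,\dots,q+v_{l-1}$. Let $E$ be the $d\times r$ matrix with columns $u_i$ and $v_i$, where $r=k+l-2\le2$. The case $r=0$ is contained in Lemma~\ref{lm:covariance}, so let $r\ge1$. If $E$ has rank $r$, the same lemma gives a unique distribution $\lambda$ on $\R^r$, necessarily positive, such that
\begin{equation}\label{eq:lambda}
(\mu\star\nu)(f)=\lambda\big(f(p+q+E\xi)\big)\qquad\text{for all }f .
\end{equation}

We claim that $\lambda$ does not depend on $(p,q,E)$. Choose a set $I$ of $r$ rows of $E$, with minor $\Delta_I$, and solve for $\xi$ by Cramer's rule. A moment of order $N$ of $\mu\star\nu$ is a polynomial of degree at most $N$ in $(p,q,E)$. Therefore, wherever $\Delta_I\ne0$, we have $\lambda(\xi^n)=F_I/\Delta_I^{|n|}$ with a polynomial $F_I$ of degree at most $r|n|$. Since $d>r$, there is a second choice $J$ of rows, and $\Delta_I,\Delta_J$ are coprime. From $F_I\Delta_J^{|n|}=F_J\Delta_I^{|n|}$ it follows that $\lambda(\xi^n)$ is a polynomial of degree at most $0$, as claimed.

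By continuity, \eqref{eq:lambda} now holds for all $(p,q,E)$. Put $q=0$ and all $v_i=0$. The unit axiom shows that the first $k-1$ coordinates of $\xi$ have, under $\lambda$, the law which puts the masses of $\mu$ on $0$ and the standard basis vectors. The same holds for the last $l-1$ coordinates and $\nu$. This finishes the proof if $k=1$ or $l=1$.

If $k=l=2$, then $\lambda$ annihilates $(\xi_1^2-\xi_1)$ and $(\xi_2^2-\xi_2)$ by (F1). So it is determined by its marginals and by $\lambda(\xi_1\xi_2)$. Additivity of covariances gives $\lambda(\xi_1\xi_2)=\lambda(\xi_1)\lambda(\xi_2)$, and thus $\lambda$ is the product of its marginals.
\end{proof}

\subsection{Interpolation on sumsets}
For a finite set $S\subset\R^d$, let $e(S)$ be the least integer $e$ such that every function on $S$ is the restriction of a polynomial of degree at most $e$.

\begin{lm}\label{lm:interpolation}\
\begin{enumerate}[label=\rm(\arabic*)]
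\item\label{it:flat} Let $\sigma$ be a probability measure on $S$. A positive distribution $\rho$ which has the same moments as $\sigma$ up to order $2e(S)+2$ is equal to $\sigma$.
\item\label{it:horace} If $S_0$ lies in a hyperplane which does not meet $S_1$, then $e(S_0\cup S_1)\le\max\{e(S_0),e(S_1)+1\}$.
\end{enumerate}
\end{lm}

\begin{proof}
\ref{it:flat} Put $e=e(S)$, and let $J$ be the ideal generated by the polynomials of degree at most $e+1$ which vanish on $S$. By (F1), both $\rho$ and $\sigma$ annihilate $J$. Modulo $J$, each monomial of degree $e+1$ is congruent to a polynomial of degree at most $e$. By induction, so is every polynomial. Hence $\rho=\sigma$.

\ref{it:horace} Interpolate on $S_0$ first. Then correct the values on $S_1$ by adding a multiple of the equation of the hyperplane.
\end{proof}

\begin{lm}\label{lm:sumset}
Let $k\le l$, and suppose that $k\ge3$ or $l\ge4$. For $(p_1,\dots,p_k,q_1,\dots,q_l)$ in a dense subset of $(\R^d)^{k+l}$, the set $S$ of all $p_i+q_j$ satisfies $e(S)\le k+l-4$.
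\end{lm}

\begin{proof}
Consider the map $f\mapsto(f(p_i+q_j))_{i,j}\in\R^{kl}$ on polynomials of degree at most $k+l-4$. It is surjective if and only if one of its maximal minors is non-zero, and these minors are polynomials in the points. So it suffices to find one pair of sets $A,B$, with $k$ and $l$ elements, such that $A+B$ has $kl$ elements and $e(A+B)\le k+l-4$.

Let $\Pi$ be the plane of the first two coordinates and $u$ the third standard basis vector. Choose three non-collinear points $T\subset\Pi$ and a vector $v\in\Pi$ which is not parallel to a side of the triangle $T$. Then $e(T)=1$, and we claim that $e(T+\{0,v\})\le2$. Let $f$ be a polynomial of degree at most $2$ on $\Pi$ which vanishes at these six points. Then $f(\cdot+v)-f$ is affine and vanishes on $T$, so it is zero. Thus $f$ is a polynomial of degree at most $2$ in one linear form, with three distinct roots, and $f=0$. As the space of such $f$ has dimension six, the claim follows.

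\step{Case $k\ge3$} Enlarge $T$ to a set $A\subset\Pi$ of $k$ points which lie on $k$ distinct lines parallel to $v$. Adding these lines one at a time, Lemma~\ref{lm:interpolation}\,\ref{it:horace} gives $e(A)\le k-2$ and $e(A+\{0,v\})\le k-1$. Let $B=\{0,v,u,2u,\dots,(l-2)u\}$. Then $A+B$ consists of $A+\{0,v\}$ in the hyperplane $x_3=0$ and of $l-2$ translates of $A$ in parallel hyperplanes. Hence
\[
e(A+B)\le\max\{k-1,(k-2)+(l-2)\}=k+l-4 .
\]

\step{Case $k\le2$, $l\ge4$} Let $A=\{0\}$ or $A=\{0,v\}$, and let $B=T\cup\{u,2u,\dots,(l-3)u\}$. Here $e(A+T)\le k$ and $e(A)=k-1$. In the same way, $e(A+B)\le\max\{k,(k-1)+(l-3)\}=k+l-4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We show by induction on $s$ that $\mu\star\nu=\mu*\nu$ whenever $\mu$ and $\nu$ together have at most $s$ atoms. By (F2) this proves the theorem. Proposition~\ref{prop:base} covers $s\le4$. Let $s\ge5$ and assume the claim for $s-1$.

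\step{Step 1: agreement up to order $2s-6$} Let $|n|\le2s-6$. Let $D^{a,b}$ be the part of $m_n(\mu\star\nu)-m_n(\mu*\nu)$ whose monomials have weight $a$ in $\mu$ and weight $b$ in $\nu$, where $a+b\le|n|$. Put $k=\lfloor a/2\rfloor+1$ and $l=\lfloor b/2\rfloor+1$, so that $k+l\le s-1$. By the induction hypothesis, the difference vanishes whenever $\mu$ has at most $k$ atoms and $\nu$ has at most $l$ atoms. Dilating $\mu$ and $\nu$ separately, we see that the same holds for $D^{a,b}$. Lemma~\ref{lm:few}, applied first in $\mu$ and then in $\nu$, gives $D^{a,b}=0$. So $\mu\star\nu$ and $\mu*\nu$ have the same moments up to order $2s-6$, for all $\mu$ and $\nu$.

\step{Step 2: measures with $s$ atoms in total} Let $\mu$ and $\nu$ have $k$ and $l$ atoms, with $k+l=s$. Passing to the opposite rule if necessary, we may assume $k\le l$. By continuity it suffices to treat a dense set of positions. If $(k,l)\ne(2,3)$, Lemma~\ref{lm:sumset} allows us to assume that the support $S$ of $\mu*\nu$ satisfies $2e(S)+2\le2s-6$. Step~1 and Lemma~\ref{lm:interpolation}\,\ref{it:flat} then give $\mu\star\nu=\mu*\nu$.

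If $(k,l)=(2,3)$, we may assume that the three difference vectors of the atoms are linearly independent. In suitable affine coordinates, $S$ is then the zero set of
\[
\xi_i^2-\xi_i\quad(i\le3),\qquad\xi_2\xi_3,\qquad\xi_i\quad(i>3).
\]
The squares of these polynomials have degree at most $4=2s-6$. By Step~1 and (F1), $\mu\star\nu$ annihilates the ideal that they generate. Modulo this ideal every polynomial has degree at most $2$, so again $\mu\star\nu=\mu*\nu$.
\end{proof}

\section{Generators of two-faced rules}\label{sec:generators}

In this section $\star$ is a two-faced convolution rule on $\R^2$, not necessarily associative. The weight of a monomial in the moments splits into an \emph{$x$-weight} and a \emph{$y$-weight}, to which $m_{ab}$ contributes $a$ and $b$, respectively. For $n=(j,k)\ne(0,0)$ and a distribution $\mu$, define the linear functional
\[
L_n(f)=L^\mu_n(f)=\frac{\partial}{\partial m_n(\nu)}(\mu\star\nu)(f)\Big|_{\nu=\delta_0},\qquad f\in\R[x,y].
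\]
The map $\mu\mapsto L_n^\mu$ is a polynomial vector field $V_n$ on the affine space of distributions. We call it a \emph{generator} and let it act as a derivation on moment polynomials, and coefficientwise on series. The generators of the opposite rule $(\mu,\nu)\mapsto\nu\star\mu$ are denoted by $W_n$. Everything proved about the $V_n$ applies to the $W_n$ as well.

For the classical convolution we have $V_{jk}(G)=\mu\big((z-x)^{-j-1}(w-y)^{-k-1}\big)$. For the bi-free convolution $V_n=\partial/\partial\kappa_n$, and \eqref{eq:bifree} gives, for $j,k\ge1$,
\begin{equation}\label{eq:bifree-generators}
V_{j0}(G)=-g^{j-1}G_z,\qquad V_{0k}(G)=-h^{k-1}G_w,\qquad V_{jk}(G)=g^{j-1}h^{k-1}G^2 .
\end{equation}
In both cases $W_n=V_n$.

\begin{lm}\label{lm:elementary}\
\begin{enumerate}[label=\rm(\arabic*)]
\item\label{it:weights} $L_{jk}(x^ay^b)$ is a moment polynomial in $\mu$ of $x$-weight at most $a-j$ and $y$-weight at most $b-k$, and it is zero if one of these numbers is negative. Moreover, $L_{jk}(x^jy^k)=1$, and $V_{jk}(G)=z^{-j-1}w^{-k-1}$ at $\mu=\delta_0$.
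\item\label{it:positive} If $\mu$ is atomic and $f$ vanishes on its support, then $\sum_{j,k}s^jt^kL_{jk}(f^2)\ge0$ for all $s,t\in\R$.
\item\label{it:diagonal} If $\mu$ is atomic and supported on the diagonal $x=y$, then $\sum_{j+k=N}L_{jk}$ annihilates $(x-y)$ for every $N\ge1$.
\end{enumerate}
\end{lm}

\begin{proof}
\ref{it:weights} For atomic $\mu,\nu$, positivity gives $m_{ab}(\mu\star\nu)^2\le m_{2a,0}(\mu\star\nu)\,m_{0,2b}(\mu\star\nu)$. Multiply the $x$-coordinate of both measures by $R\to\infty$. Since the rule is two-faced, the right hand side is $O(R^{2a})$. Hence $m_{ab}(\mu\star\nu)$ has $x$-weight at most $a$, and likewise $y$-weight at most $b$. This gives the first assertion, and the others follow from it and from $\delta_0\star\nu=\nu$.

For the remaining parts, note that $\sum s^jt^kL_{jk}$ is the derivative at $\varepsilon=0$ of
\begin{equation}\label{eq:poisson}
\rho_\varepsilon=\mu\star\big((1-\varepsilon)\delta_0+\varepsilon\delta_{(s,t)}\big).
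\end{equation}
In \ref{it:positive} we have $\rho_0(f^2)=0$ and $\rho_\varepsilon(f^2)\ge0$ for $0\le\varepsilon\le1$. In \ref{it:diagonal} take $s=t$, apply Lemma~\ref{lm:covariance} to $\rho_\varepsilon$, and compare powers of $s$.
\end{proof}

In particular, $L_{jk}$ vanishes on $\R[x]$ if $k\ge1$, and the restriction of $L_{j0}$ to $\R[x]$ depends only on the $x$-marginal of $\mu$. The same is true with the coordinates exchanged.

\subsection{The generators do not leave the grid}
For an atomic measure $\mu$, let $P(x)$ and $Q(y)$ be the monic polynomials whose roots are simple and are the atoms of the two marginals.

\begin{prop}\label{prop:support}
For atomic $\mu$, the functional $L_{jk}$ annihilates $(P^{j+1})$ and $(Q^{k+1})$. Equivalently, $P(z)^{j+1}Q(w)^{k+1}\,V_{jk}(G)$ is a polynomial in $z$ and $w$.
\end{prop}

\begin{proof}
By symmetry it suffices to treat $P$. Put $L^t_j=\sum_kt^kL_{jk}$, with $L_{00}=0$. We show by induction on $j$ that $L_j^t$ annihilates $(P^{j+1})$ for all atomic $\mu$ and all $t\in\R$.

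\step{Case $j=0$} For $s=0$, the distribution \eqref{eq:poisson} has the same $x$-marginal as $\mu\star\delta_0=\mu$. Thus $\rho_\varepsilon(P^2)=0$, and $\rho_\varepsilon$ annihilates $(P)$ by (F1). Now differentiate at $\varepsilon=0$. By symmetry, this also proves that every $L_{j0}$ annihilates $(Q)$.

\step{Case $j$ odd} By Lemma~\ref{lm:elementary}\,\ref{it:positive} and the induction hypothesis,
\[
s^jL_j^t(P^{j+1}f^2)+O(s^{j+1})\ge0
\]
for all $f$ and for both signs of $s$. Hence $L^t_j(P^{j+1}f^2)=0$, and squares span $\R[x,y]$.

\step{Case $j\ge2$ even} The same expansion shows that $\Lambda(f)=L_j^t(P^jf)$ is non-negative on squares. By (F1) it suffices to prove that $\Lambda(P^2)=L_{j0}(P^{j+2})$ is zero. This number depends only on the $x$-marginal, so we may assume that $\mu$ is supported on the diagonal. Then $Q(y)=P(y)$. The polynomial $P(x)^{j+1}\big(P(x)-P(y)\big)$ lies in $(x-y)$, and by the induction hypothesis every $L_{ik}$ with $i<j$ vanishes on it. By Lemma~\ref{lm:elementary}\,\ref{it:diagonal} with $N=j$, so does $L_{j0}$. Therefore
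\[
L_{j0}\big(P(x)^{j+2}\big)=L_{j0}\big(P(x)^{j+1}Q(y)\big)=0 .\qedhere
\]
\end{proof}

\subsection{Generators of order two}

\begin{prop}\label{prop:gauss}
There is $c\in[0,1]$ such that $V_{20},V_{11},V_{02}$ coincide with the corresponding generators of the rule $(\mu,\nu)\mapsto(1-c)\,\mu*\nu+c\,\mu\bifree\nu$. In particular,
\begin{equation}\label{eq:gauss}
V_{20}(G)=\tfrac{1-c}2\,G_{zz}-c\,gG_z,\qquad V_{11}(G)=(1-c)\,G_{zw}+c\,G^2 .
\end{equation}
\end{prop}

\begin{proof}
Let $c$ be the coefficient of $m_{10}m_{01}$ in $L_{20}(x^3y)$. It equals $0$ for $*$, and it equals $1$ for $\bifree$ by \eqref{eq:bifree-generators}. So it suffices to prove that $c\in[0,1]$ and that $c$ determines the three generators. By (F2) and continuity, we may work with $\mu=\sum_i\alpha_i\delta_{p_i}$, where $\alpha_i>0$, $p_i=(x_i,y_i)$, the $x_i$ are distinct and the $y_i$ are distinct.

\step{Step 1: local form} For $v\in\R^2$ put $M_v=v_1^2L_{20}+v_1v_2L_{11}+v_2^2L_{02}$. Apply Lemma~\ref{lm:elementary}\,\ref{it:positive} with $(s,t)=\tau v$ and let $\tau\to0$. The term linear in $\tau$ must vanish, and so $M_v(f^2)\ge0$ whenever $f$ vanishes at all $p_i$.

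By Proposition~\ref{prop:support}, $M_v=\sum_{i,j}M_v^{ij}$, where $M_v^{ij}$ is a finite combination of derivatives at the point $(x_i,y_j)$. Jets at different points can be prescribed independently. Hence $M_v^{ij}(f^2)\ge0$ for all $f$ if $i\ne j$, and for all $f$ with $f(p_j)=0$ if $i=j$.

Let $i\neq j$ and $f(x_i,y_j)=0$. Then $M^{ij}_v$ vanishes on high powers of $f$, and repeated use of (F1) gives $M^{ij}_v(f)=0$. So $M_v^{ij}$ is a non-negative multiple of a point evaluation, which we write as
\[
M_v^{ij}=\Big(\frac{\lambda_{ij}\,v_1^2}{(x_i-x_j)^2}-\frac{2\eta_{ij}\,v_1v_2}{(x_i-x_j)(y_i-y_j)}+\frac{\lambda'_{ij}\,v_2^2}{(y_i-y_j)^2}\Big)\,\delta_{(x_i,y_j)} .
\]
For $i=j$, the exponents in Proposition~\ref{prop:support} show that
\[
M_v^{jj}(f)=\big(\tfrac12\lambda_{jj}v_1^2f_{xx}+\eta_{jj}v_1v_2f_{xy}+\tfrac12\lambda'_{jj}v_2^2f_{yy}\big)(p_j)+\text{terms of order at most one}.
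\]
In both cases positivity gives
\begin{equation}\label{eq:psd}
\lambda_{ij}\ge0,\qquad\lambda_{ij}'\ge0,\qquad\eta_{ij}^2\le\lambda_{ij}\lambda'_{ij}.
\end{equation}
The functional $L_{20}$ involves no $y$-derivatives, and it vanishes on all $y^b$ and $xy^b$ by Lemma~\ref{lm:elementary}\,\ref{it:weights}. This fixes its terms of order at most one. In terms of second divided differences,
\begin{equation}\label{eq:L20}
L_{20}(f)=\sum_{i,j}\lambda_{ij}\,f(\cdot\,,y_j)[x_j,x_j,x_i].
\end{equation}

\step{Step 2: the coefficients do not depend on the positions} Taking $f=x^2$ in \eqref{eq:L20} gives $\sum_{i,j}\lambda_{ij}=1$, and likewise $\sum_{i,j}\lambda'_{ij}=1$. By \eqref{eq:psd}, all of $\lambda_{ij},\lambda'_{ij},\eta_{ij}$ lie in $[-1,1]$. Now fix the masses $\alpha_i$. The coefficients in Step~1 are obtained by applying $L_{20},L_{11},L_{02}$ to Hermite interpolation polynomials. So $\lambda_{ij},\lambda'_{ij},\eta_{ij}$ are rational functions of the positions whose denominators are products of differences $x_a-x_b$ and $y_a-y_b$. A bounded function of this kind has no pole along any of these real hyperplanes. It is thus a bounded polynomial, i.e.\ a constant.

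\step{Step 3: their values} By \eqref{eq:L20},
\[
L_{20}(x^2y)=\sum_{i,j}\lambda_{ij}\,y_j,\qquad L_{20}(x^3y)=\sum_{i,j}\lambda_{ij}\,(2x_j+x_i)\,y_j .
\]
By Lemma~\ref{lm:elementary}\,\ref{it:weights}, the first expression is an affine function of $m_{01}$. Comparing coefficients of $y_j$ and using $\sum_{i,j}\lambda_{ij}=1$, we get $\sum_i\lambda_{ij}=\alpha_j$. The second expression is a linear combination of $1,m_{10},m_{01},m_{11}$ and $m_{10}m_{01}$. Comparing coefficients of $x_iy_j$ for $i\ne j$, we obtain
\[
\lambda_{ij}=c\,\alpha_i\alpha_j\quad(i\ne j),\qquad\lambda_{jj}=\alpha_j(1-c+c\,\alpha_j).
\]
These numbers are non-negative for all choices of the masses, so $c\in[0,1]$.

Next move the atoms to the diagonal and take $v=(1,1)$. By Lemma~\ref{lm:elementary}\,\ref{it:diagonal}, every $M^{ij}_v$ vanishes on $(x-y)^2$. This means $2\eta_{ij}=\lambda_{ij}+\lambda_{ij}'$ for all $i,j$. Together with \eqref{eq:psd} it forces $\lambda_{ij}=\lambda'_{ij}=\eta_{ij}$, and by Step~2 this holds for all positions.

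Now $L_{20}$ is determined by \eqref{eq:L20}, and $L_{02}$ by the mirror formula. The functional $L_{11}$ is determined up to a combination of $f(p_j)$, $f_x(p_j)$ and $f_y(p_j)$. That combination is fixed by the vanishing of $L_{11}$ on $\R[x]$ and on $\R[y]$, since the $x_j$ are distinct and so are the $y_j$.
\end{proof}

\begin{rmq}\label{rmq:boolean}
By Proposition~\ref{prop:gauss}, the coefficient of $m_2(\mu)m_2(\nu)$ in the fourth moment of a marginal rule is $6-2c\in[4,6]$. For the boolean convolution this coefficient is $2$, and for the monotone and antimonotone convolutions it is $3$. So none of the three is a marginal of a two-faced rule, associative or not.
\end{rmq}

\section{Classification of associative two-faced rules}\label{sec:classification}

\subsection{Generators as polynomials in resolvent moments}
Let $\cR$ be the ring of polynomials in indeterminates $r_{ab}$, $(a,b)\in\Z^2\setminus\{(0,0)\}$, with coefficients in $\R[z^{\pm1},w^{\pm1}]$, and put $r_{00}=1$. An element $F\in\cR$ is evaluated at a distribution $\mu$ by substituting
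\[
r_{ab}=\mu\big((z-x)^{-a}(w-y)^{-b}\big),
\]
expanded at infinity. Thus $G=r_{11}$, $g=r_{10}$, $h=r_{01}$ and $\partial_zr_{ab}=-a\,r_{a+1,b}$. For atomic $\mu$ the result $F(\mu)$ is a rational function. Fix real $z,w$ and let $\mu$ run through the atomic measures which avoid the lines $x=z$ and $y=w$. By (F2), any finitely many of the numbers $r_{ab}$ then fill a set with non-empty interior. So an element of $\cR$ is determined by its evaluations.

We call $r_{ab}$ \emph{singular} if $a\ge1$, and we call all other variables, including $z$ and $w$, \emph{regular}. A monomial $z^ew^{e'}\prod_ir_{a_ib_i}$ has \emph{degree} $e-\sum_ia_i$ and \emph{order} $\sum_ia_i^+$, where $a^\pm=\max\{\pm a,0\}$. For $F\neq0$, let $\omega(F)$ be the largest order of a monomial of $F$, and let $F^\tp$ be the part of $F$ of that order. We say that $F$ has \emph{poles of order at most $p$} if, for every atomic $\mu$ and every $\xi\ne0$, the function $F(\mu)$ has a pole of order at most $p$ along $z=\xi$. These notions refer to the variable $z$; each statement below has a mirror image for $w$.

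The order of $F$ can exceed the order of its poles, as the example $r_{10}r_{30}-r_{20}^2$ shows. The next lemma controls this effect.

\begin{lm}\label{lm:order}
Let $F\in\cR$ have poles of order at most $p$, and let $A\ge1$. Suppose that $F^\tp$ does not vanish under the substitution
\begin{equation}\label{eq:substitution}
r_{ab}\mapsto\sum_{i=1}^Au_i^a\,\theta_{ib}\qquad(a\ge1),
\end{equation}
where $u_i,\theta_{ib}$ are new indeterminates. Then $\omega(F)\le Ap$. The hypothesis on $F^\tp$ holds if it involves only variables $r_{ab}$ with $a\le A$.
\end{lm}

\begin{proof}
Take $\mu=\mu_0+\sum_{i=1}^A\delta_{\xi_i}\times\sigma_i$, where $\mu_0$ and the $\sigma_i$ are finitely supported positive measures on $\R^2$ and $\R$ whose masses add up to one. Put $X_i=z-\xi_i$ and $\theta_{ib}=\int(w-y)^{-b}\,d\sigma_i(y)$. Then
\[
r_{ab}(\mu)=\sum_iX_i^{-a}\theta_{ib}+r_{ab}(\mu_0).
\]
So $F(\mu)$ is a Laurent polynomial in $X_1,\dots,X_A$ whose coefficients do not depend on the $\xi_i$. Since the $\xi_i$ are arbitrary, the bound on the poles shows that no $X_i$ has an exponent below $-p$. Hence all terms have total degree at least $-Ap$ in the $X_i$.

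The part of total degree $-\omega(F)$ is obtained from $F^\tp$ as follows: apply \eqref{eq:substitution} with $u_i=1/X_i$, replace $r_{ab}$ by $r_{ab}(\mu_0)$ for $a<0$, and replace $r_{0b}$ by $r_{0b}(\mu_0)+\sum_i\theta_{ib}$. By (F2), the finitely many relevant numbers $\theta_{ib}$ and $r_{ab}(\mu_0)$, $(a,b)\neq(0,0)$, fill a set with non-empty interior. So this part is non-zero for a suitable choice, and $\omega(F)\le Ap$.

The last assertion holds because the matrix $(u_i^a)_{1\le a,i\le A}$ is invertible for distinct non-zero $u_i$.
\end{proof}

\begin{prop}\label{prop:polynomial}
For every two-faced convolution rule, $K=V_{jk}(G)$ belongs to $\cR$ and contains no negative powers of $z$ or $w$. It has poles of order at most $j+1$, and all its monomials have degree at most $-(j+1)$.
\end{prop}

\begin{proof}
Let $K^{[\ell]}$ be the series obtained from $K$ by keeping, in each coefficient, the monomials which are products of exactly $\ell$ moments. Then $K=\sum_{\ell\ge0}K^{[\ell]}$ coefficientwise.

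\step{Step 1: each $K^{[\ell]}$ belongs to $\cR$} Consider $\mu_\alpha=\delta_0+\sum_{i=1}^\ell\alpha_i(\delta_{p_i}-\delta_0)$ with $p_i=(x_i,y_i)$. Its moments are linear in $\alpha$. Let $T(p_1,\dots,p_\ell)$ be the coefficient of $\alpha_1\cdots\alpha_\ell$ in $K(\mu_\alpha)$. By polarization,
\[
K^{[\ell]}(\mu)=\frac1{\ell!}\,\mu^{\otimes\ell}(T)\qquad\text{for every distribution }\mu .
\]
By Proposition~\ref{prop:support}, the product of $T$ with $z^{j+1}w^{k+1}\prod_i(z-x_i)^{j+1}(w-y_i)^{k+1}$ is a polynomial in $z$, $w$ and the $p_i$. So $T$ is a Laurent polynomial in $z$, $w$, $z-x_i$ and $w-y_i$. It follows that $K^{[\ell]}\in\cR$, that only variables $r_{ab}$ with $a\le j+1$ occur in it, and that its exponents of $z$ are at least $-(j+1)$.

For atomic $\mu$ we have $K((1-\tau)\delta_0+\tau\mu)=\sum_\ell\tau^\ell K^{[\ell]}(\mu)$. Applying Proposition~\ref{prop:support} and comparing powers of $\tau$, we see that $K^{[\ell]}$ has poles of order at most $j+1$. Finally, evaluation is compatible with the degree if $m_{ab}$ is given degree $a$. So by Lemma~\ref{lm:elementary}\,\ref{it:weights}, all monomials of $K^{[\ell]}$ have degree at most $-(j+1)$.

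\step{Step 2: the sum is finite} Let $z^ew^{e'}\prod_ir_{a_ib_i}$ be a monomial of $K^{[\ell]}$. Lemma~\ref{lm:order} with $A=p=j+1$ gives $\sum a_i^+\le(j+1)^2$. The bounds on the degree and on $e$ give
\[
\sum a_i^-\le\sum a_i^+-(j+1)-e\le(j+1)^2 .
\]
The same argument applies to the $b_i$. So the monomial has at most $C=2(j+1)^2+2(k+1)^2$ factors $r_{ab}$. The coefficients of each $r_{ab}$ are affine functions of the moments. Hence $K^{[\ell]}=0$ for $\ell>C$, and $K\in\cR$.

\step{Step 3: no negative powers} Suppose that the lowest power of $z$ in $K$ is negative. Its coefficient is non-zero at $z=0$ for some atomic $\mu$ which avoids the line $x=0$. Then $K(\mu)$ has a pole along $z=0$, contrary to Proposition~\ref{prop:support}. The same holds for $w$.
\end{proof}

We record an immediate consequence. Let $F\ne0$ contain no negative powers of $z$, and let all its monomials have degree at most $-(j+1)$. Then every monomial has order at least $j+1$, and
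\begin{equation}\label{eq:tight}
\omega(F)\le j+1\ \Longrightarrow\ F=F^\tp,\ \ \omega(F)=j+1,\ \text{ and $F$ contains no $z$ and no $r_{ab}$ with $a<0$.}
\end{equation}

\subsection{Proof of the classification}
From now on $\star$ is also associative. Differentiating $(\nu'\star\mu)\star\nu=\nu'\star(\mu\star\nu)$ at $\nu=\nu'=\delta_0$ gives
\begin{equation}\label{eq:commute}
[V_n,W_{n'}]=0\qquad\text{for all }n,n' .
\end{equation}

\begin{lm}\label{lm:dichotomy}
Let $c$ and $\tilde c$ be the parameters which Proposition~\ref{prop:gauss} assigns to $\star$ and to the opposite rule. Then $c=\tilde c\in\{0,1\}$.
\end{lm}

\begin{proof}
Using \eqref{eq:gauss} and $W_{11}(g)=0$, we compute
\[
W_{11}(V_{20}(G))-V_{20}(W_{11}(G))=c(1-\tilde c)\,g_zG_{zw}+\tilde c(1-c)\,G_z^2 .
\]
The elements $g_zG_{zw}=-r_{20}r_{22}$ and $G_z^2=r_{21}^2$ are linearly independent. By \eqref{eq:commute}, $c=c\tilde c=\tilde c$.
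\end{proof}

We call $*$ the \emph{model} of $\star$ if $c=0$, and we call $\bifree$ its model if $c=1$.

\begin{prop}\label{prop:all}
All generators $V_n$ of $\star$ coincide with those of its model.
\end{prop}

\begin{proof}
Let $n=(j,k)$, let $D$ be the difference of the two generators with index $n$, and put $K=D(G)$. We have to show that $K=0$. The element $K$ has the properties listed in Proposition~\ref{prop:polynomial}, and $K(\delta_0)=0$ by Lemma~\ref{lm:elementary}\,\ref{it:weights}. The two rules have the same $W_{20},W_{11},W_{02}$, so $D$ commutes with these three fields by \eqref{eq:commute}.

Write $W=W_{20}$. By \eqref{eq:L20}, $W$ acts on $\cR$ as a derivation which kills $z$ and $w$ and maps regular variables to polynomials in regular variables. For $a\ge1$ it is given by
\begin{equation}\label{eq:W}
W(r_{ab})=\tfrac12\partial_z^2r_{ab}\quad(c=0),\qquad W(r_{ab})=\sum_{i=1}^ai\,r_{a+1-i,0}\,r_{i+1,b}\quad(c=1).
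\end{equation}
Let $\overline W$ and $\overline\partial$ be the derivations which agree with $W$ and $\partial_z$ on singular variables and vanish on regular ones. They raise the order by exactly $2$ and $1$, whereas $W-\overline W$ and $\partial_z-\overline\partial$ preserve it.

\step{Case $c=0$} Suppose $K\ne0$. The relation $[D,W](G)=0$ reads $W(K)=\frac12\partial_z^2K$. Its part of order $\omega(K)+2$ is
\[
\big(\overline W-\tfrac12\overline\partial^{\,2}\big)K^\tp=0 .
\]
Represent $\partial_z^pr_{1b}$ by the symbol $\zeta^p$ with label $b$. Polynomials with exactly $f$ singular factors then correspond to symmetric tensors, and the above operator acts on them as multiplication by
\[
\tfrac12\big(\zeta_1^2+\dots+\zeta_f^2\big)-\tfrac12\big(\zeta_1+\dots+\zeta_f\big)^2 .
\]
This is injective for $f\ge2$. Since $\omega=\omega(K)\ge1$, we get $K^\tp=\sum_bC_b\,r_{\omega b}$, where the $C_b$ are polynomials in regular variables. Such an element survives \eqref{eq:substitution} with $A=1$, so $\omega\le j+1$.

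By \eqref{eq:tight} and its mirror image, $K$ contains neither $z$ nor $w$. Moreover, each monomial has exactly one factor $r_{ab}$ with $a\ne0$, for which $a=j+1$, and exactly one with $b\neq0$, for which $b=k+1$. Thus
\[
K=C\,r_{j+1,k+1}+C'\,r_{j+1,0}\,r_{0,k+1}
\]
with constants $C,C'$. The field $W_{11}$ maps $G$ to $G_{zw}$ and kills $g$ and $h$. So $[D,W_{11}](G)=0$ gives $C'=0$. Then $K(\delta_0)=0$ gives $C=0$, a contradiction.

\step{Case $c=1$, Step 1: an auxiliary equation} Put $\Theta=\overline W+g\,\overline\partial$. By \eqref{eq:W},
\[
\Theta(r_{ab})=\sum_{i=1}^{a-1}i\,r_{a+1-i,0}\,r_{i+1,b}\qquad(a\ge1).
\]
Hence $\Theta=r_{20}E+\Theta'$, where the derivation $\Theta'$ does not raise the degree in the variable $r_{20}$, and $E$ is the derivation which kills regular variables and satisfies $E(r_{ab})=e_{ab}r_{ab}$ with
\[
e_{1b}=0,\qquad e_{2b}=1,\qquad e_{a0}=a\quad(a\ge3),\qquad e_{ab}=a-1\quad(a\ge3,\ b\ne0).
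\]
If $H\neq0$ satisfies $\Theta H=\sigma r_{20}H$ with $\sigma\in\{0,1\}$, then its part $H_0$ of highest degree in $r_{20}$ satisfies $EH_0=\sigma H_0$. We draw two conclusions.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{it:a} If $\Theta H=0$, then $H$ contains no $r_{ab}$ with $a\ge2$. Indeed, this is true of $H_0$. In particular $H$ has degree $0$ in $r_{20}$, so $H=H_0$.
\item\label{it:b} If $\Theta H=r_{20}H$ and $H$ involves only variables $r_{a0}$ and $z$, then $H=r_{20}H_1$, where $H_1$ contains no $r_{a0}$ with $a\ge2$. Indeed, $H_0$ has this form and therefore solves the equation itself. Then $H-H_0$ is a solution of degree $0$ in $r_{20}$, so it vanishes.
\end{enumerate}

\step{Case $c=1$, Step 2: the marginals} We claim that $F=D(g)$ is zero. This is clear if $k\ge1$, so let $k=0$. Then $F$ depends only on the $x$-marginal. For atomic $\mu$ on the $x$-axis, Proposition~\ref{prop:support} gives $K(\mu)=F(\mu)/w$. Thus $F$ is obtained from $K$ by substituting $r_{ab}\mapsto r_{a0}$ and $w\mapsto1$. It is a polynomial in $z$ and the $r_{a0}$ with the same bounds on poles and degrees as $K$.

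Suppose $F\neq0$. Since $W(g)=-gg_z$ and $g_z=-r_{20}$, the relation $[D,W](g)=0$ reads $W(F)+g\,\partial_zF=r_{20}F$. Its part of order $\omega(F)+2$ is $\Theta F^\tp=r_{20}F^\tp$. By \ref{it:b}, $F^\tp=C\,r_{20}\,r_{10}^{\omega(F)-2}$ with a polynomial $C$ in regular variables. This survives \eqref{eq:substitution} with $A=1$, so $\omega(F)\le j+1$. By \eqref{eq:tight}, $F=C\,r_{20}r_{10}^{j-1}$ with a constant $C$. As $F(\delta_0)=0$, we get $C=0$, a contradiction. Hence $D(g)=0$, and by symmetry $D(h)=0$.

\step{Case $c=1$, Step 3: the joint transform} Suppose $K\neq0$. Since $W(G)=-gG_z$ and $D(g)=0$, the relation $[D,W](G)=0$ reads $W(K)+g\,\partial_zK=0$. So $\Theta K^\tp=0$. By \ref{it:a} and Lemma~\ref{lm:order} with $A=1$, we have $\omega(K)\le j+1$. By \eqref{eq:tight}, $K$ contains no $z$ and only variables $r_{ab}$ with $a\in\{0,1\}$. Together with the mirror statement, this shows that $K$ is a polynomial in $G,g,h$ with constant coefficients, whose monomials have order $j+1$ in $z$ and order $k+1$ in $w$.

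The field $W_{11}$ maps $G$ to $G^2$ and kills $g$ and $h$. So $[D,W_{11}](G)=0$ reads $G^2\,\partial K/\partial G=2GK$, and $K$ is $G^2$ times a polynomial in $g$ and $h$. Therefore $j,k\ge1$ and $K=C\,g^{j-1}h^{k-1}G^2$. Now $K(\delta_0)=0$ gives $C=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B} and Corollary~\ref{cor:line}]
We saw in Section~\ref{sec:setup} that $*$ and $\bifree$ are associative two-faced rules. By Proposition~\ref{prop:all}, it remains to show that an associative two-faced rule is determined by its generators $V_n$.

Fix $\mu$ and put $\Phi(\nu)=\mu\star\nu$. Differentiating $\mu\star(\nu\star\nu')=(\mu\star\nu)\star\nu'$ at $\nu'=\delta_0$ gives
\[
d\Phi_\nu\big(L_n^\nu\big)=L_n^{\Phi(\nu)} .
\]
Restrict to moments of order at most $N$, which is possible by the bound on the weight. By Lemma~\ref{lm:elementary}\,\ref{it:weights}, the vectors $L^\nu_n$ with $|n|\le N$ form a unitriangular basis of the tangent space at every $\nu$. So along the segment from $\delta_0$ to $\nu$, the function $\Phi$ solves an ordinary differential equation with polynomial coefficients which depend only on the $V_n$. Its initial value is $\mu$, and so it is uniquely determined. This proves the theorem.

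The corollary follows because the marginals of $*$ and $\bifree$ are the classical and the free convolution, respectively.
\end{proof}

\section{Conclusion and future research}

The supply of convolutions depends sharply on the dimension. On the line there are continuous families. On the plane, associativity and compatibility with the marginals leave only the classical and the bi-free convolution. From dimension three on, positivity alone leaves only the classical one. The scarcity noticed in \cite{GHU23,GV24} is therefore not caused by the axioms of universal products.

Our results concern convolutions. They do not classify multi-faced products of states, most of which do not preserve commutativity and so define no convolution on $\R^d$. Three further questions are not settled here. First, is every associative convolution rule on $\R^2$, two-faced or not, either classical or bi-free with respect to some basis? Second, the two-faced rules without associativity form a convex set. Propositions~\ref{prop:support} and~\ref{prop:gauss} apply to it, but we have not determined its extreme points. Third, one may ask for a version of Theorem~\ref{thm:B} in which each of the two commuting faces contains several non-commuting variables. It would characterize freeness itself without any universality axiom.

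\end{document}
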